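# A Stoll criterion for all affine polynomials in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferraguti and Lido determined when the dynamical Galois group of $x^q+ax+b$ is as large as possible. We solve the same problem for every separable polynomial $a_dx^{q^d}+\dots+a_1x^q+a_0x+b$, for all $d$ and $q$ and over every field containing $\mathbb F_q$. Over function fields, outside two small cases, maximality is decided at an explicit finite level. As an application, Serre's lifting lemma holds for Drinfeld modules over $\mathbb F_q(T)$ of rank divisible by the characteristic, apart from one excluded case. In rank two it fails for every odd $q$, exactly along an explicit rational family.

## 1. Introduction

Let $q$ be a power of a prime $p$ and let $K\supseteq\mathbb F_q$ be a field. An *affine polynomial of rank $d\ge1$* is
$$f(x)=L(x)+b\in K[x],\qquad L(x)=a_0x+a_1x^q+\dots+a_dx^{q^d},\qquad a_0a_d\neq0 .$$
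Put $R=R_\infty=\mathbb F_q[[y]]$ and $R_n=R/y^nR$. Let $\mathcal G_n$ be the Galois group over $K$ of the $n$-th iterate of $f$, and let $\mathcal G_\infty=\varprojlim\mathcal G_n$. There is a natural embedding (§2)
$$\mathcal G_n\hookrightarrow \mathrm{AGL}_d(R_n)=R_n^d\rtimes \mathrm{GL}_d(R_n).$$
We call $\mathcal G_n$ *maximal* if this embedding is onto. Base points other than $0$ are covered by conjugating $f$ by a translation.

### Previous results

Ferraguti and Lido [FL, Theorem 1.2] gave a necessary and sufficient condition for maximality of $\mathcal G_\infty$ when $f=x^q+a_0x+b$. It is an analogue of Stoll's criterion for quadratic polynomials [St]. Their proof uses class field theory, which applies because $\mathrm{GL}_1$ is abelian.

For $d\ge2$, previous work mostly concerns the linear part, which is the $T$-adic representation of the Drinfeld module $T\mapsto L$.

* Pink and Rütsche [PR, Proposition 4.1] showed, for $q\ge4$, that a closed subgroup of $\mathrm{GL}_d(R)$ is the whole group if it has full determinant, full reduction, and an element that is trivial modulo $y$ and non-scalar modulo $y^2$. Zywina [Zy, Proposition 2.1] gave a version for $d=2$ and all $q$.
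* Surjectivity is known for generic coefficients [Br]. Over $\mathbb F_q(T)$ there are sufficient valuation conditions [Ra1, KS] and density-one theorems [Zy, Ra2].
* Pink [Pi] determined the translation part up to commensurability over finitely generated fields.

To my knowledge, no necessary and sufficient criterion of the kind in [FL] was known for any $d\geq2$.

### New results

Write $\wp(K)=\{x^p-x:x\in K\}$ and $I_n=\{i:1\le i<n,\ p\nmid i\}$. Let $K\{\tau\}$ be the ring of $\mathbb F_q$-linear polynomials under composition, so that $\tau a=a^q\tau$ and $L=\sum a_i\tau^i$. Consider three conditions.

**(I)** The Galois group of $f$ itself is $\mathrm{AGL}_d(\mathbb F_q)$.

**(II$_n$)** No finite sum $\sum_{i\in I_n}\gamma_ia_0^{-i}$, with $\gamma_i\in\mathbb F_q$ not all zero, lies in $\wp(K)$.

**(III)** There is no $(c,z_1,\dots,z_{d-1})\in K^d$ such that
$$L\cdot\sum_{i=1}^{d-1}z_i\tau^i+\sum_{i=1}^d a_i\,(c+c^q+\dots+c^{q^{i-1}})\,\tau^i\equiv1\pmod{K\{\tau\}L}.\tag{1}$$

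Right division by $L$ turns (1) into $d$ explicit equations in $d$ unknowns.

**Theorem A.** *Let $2\le n\le\infty$ and $(d,q)\ne(1,2),(2,2)$.*

1. *If $d=1$ or $p\mid d$, then $\mathcal G_n$ is maximal if and only if* (I) *and* (II$_n$) *hold.*
2. *If $d\ge2$ and $p\nmid d$, then $\mathcal G_n$ is maximal if and only if* (I), (II$_n$) *and* (III) *hold.*

For every pair $(d,q)$ in part 2, condition (III) cannot be omitted, even over $\mathbb F_q(t)$ (Proposition 10). The next theorem treats the two remaining pairs.

**Theorem B.** *Let $q=2$, $d\le2$ and $2\le n\le\infty$. If $d=1$, put $\Delta=a_1b/a_0^2$. If $d=2$, put $e=a_1^2/(a_0^2a_2)$ and $\Delta=1+a_1e$. Then $\mathcal G_n$ is maximal if and only if:*

1. *$\Delta$ and the elements $a_0^{-i}$, $i\in I_n$, are linearly independent in $K/\wp(K)$;*
2. *when $d=2$, the cubic $a_2x^3+a_1x+a_0$ has no root in $K$;*
3. *when $d=2$, none of $b$, $e$, $b+e$ lies in $L(K)$.*

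The case $d=1$, $a_1=1$, $n=\infty$ of Theorems A and B is the maximality criterion of [FL]. In rank two, equation (1) can be solved completely.

**Theorem C.** *Let $d=2$, let $q$ be odd, and let $a_1\neq0$. For $u\in K$ put*
$$m=\frac{a_0(u^q-u)-a_0^{-1}}2,\qquad J(u)=\frac{a_0^q\,(m^q+m+a_0^{-1})^{q+1}}{(m^2-u)^q}.$$
*Then* (III) *fails if and only if $a_1^{q+1}/a_2=J(u)$ for some $u\in K$ with $m^2\ne u$.*

If $a_1=0$, the roots of $L$ form an $\mathbb F_{q^2}$-line on which Galois acts semilinearly, so (I) already fails.

Over function fields the infinite condition (II$_\infty$) becomes finite. Let $K$ be a finitely generated regular extension of a field $k\supseteq\mathbb F_q$. Let $g$ bound the genera of the one-variable function fields over $\bar k$ contained in $K\bar k$. One can take $g=0$ if $K/k$ is purely transcendental, and the genus of $K$ if $K/k$ has transcendence degree one.

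**Theorem D.** *In this situation suppose that $a_0\notin k$ and $(d,q)\neq(1,2),(2,2)$. Put $N=2+\lfloor 2g/(p-1)\rfloor$. Then $\mathcal G_\infty$ is maximal if and only if $\mathcal G_N$ is maximal. For each such $(d,q)$, the level $N$ cannot be lowered when $g=(p-1)(m-1)/2$ with $m\geq1$ prime to $p$.*

In particular, over a rational function field the second iterate decides maximality.

**Corollary E.** *Let $\phi_T=T+a_1\tau+\dots+a_d\tau^d$ be a Drinfeld module of rank $d$ over $F=\mathbb F_q(T)$.*

1. *Suppose $p\mid d$, and let $\mathfrak p$ be a nonzero prime of $\mathbb F_q[T]$ with $(d,\#\mathbb F_{\mathfrak p})\ne(2,2)$. If the mod $\mathfrak p$ representation of $\phi$ is surjective, so is the $\mathfrak p$-adic representation.*
2. *Suppose $d=2$, $q$ is odd, and the mod $T$ representation is surjective. Then the $T$-adic representation fails to be surjective exactly when $j=a_1^{q+1}/a_2$ equals $J(u)$ for some $u\in F$ with $m^2\neq u$, where $a_0=T$. This happens for infinitely many $j$.*

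Part 2 is an analogue, for every odd $q$, of Elkies's elliptic curves whose representation is surjective modulo $3$ but not modulo $9$ [El].

A closed subgroup of a profinite group is the whole group if and only if it surjects onto every finite level. We may therefore assume $2\le n<\infty$ in the proofs of Theorems A and B.

## 2. The representation and its determinant

Let $K^s$ be a separable closure of $K$. Put $V_n=\ker L^n\subset K^s$ and $V=V_1$. Make $V_n$ an $R_n$-module by letting $y$ act as $L$.

Choose a basis $(v_{j,1})_{j\le d}$ of $V$ and elements $v_{j,n}$ with $L(v_{j,n+1})=v_{j,n}$. The $v_{j,n}$ generate $V_n$, which has $q^{dn}$ elements, so they form an $R_n$-basis. In these bases $L:V_{n+1}\to V_n$ is reduction modulo $y^n$. We obtain compatible representations $\rho_n:\mathrm{Gal}(K^s/K)\to\mathrm{GL}_d(R_n)$.

Choose $\alpha_n$ with $\alpha_0=0$ and $f(\alpha_{n+1})=\alpha_n$. The roots of $f^n$ form the set $\alpha_n+V_n$. The embedding of $\mathcal G_n$ is
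$$\sigma\mapsto(\sigma\alpha_n-\alpha_n,\ \rho_n(\sigma)).$$

A bar on a vector or matrix denotes reduction modulo $y$. Put $U_n=1+yR_n$, and define $\chi:\mathrm{GL}_d(R_n)\to U_n$ by $\chi(g)=\det g/\det\bar g$. Throughout, $s=a_0^{-1}$. The *Artin–Schreier character* of $a\in K$ is $\sigma\mapsto\sigma\xi-\xi$, where $\xi^p-\xi=a$. It is trivial exactly when $a\in\wp(K)$.

**Lemma 1.** *There is an isomorphism $\gamma\mapsto\lambda_\gamma$ from $\mathbb F_q^{I_n}$ to $\mathrm{Hom}(U_n,\mathbb F_p)$ such that $\lambda_\gamma\chi\rho_n$ is the Artin–Schreier character of $-\sum\gamma_is^i$. Consequently $\chi\rho_n$ is onto if and only if* (II$_n$) *holds.*

*Proof.* We use Anderson's generating functions (compare [AT]). Let $\tau$ and the Galois group act on $K^s[[y]]$ through the coefficients. The series $g_j=\sum_{i\ge0}v_{j,i+1}y^i$ satisfy $L(g_j)=yg_j$. Put
$$\omega=\det(\tau^{i-1}g_j)_{1\le i,j\le d}.$$
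Its constant term is the Moore determinant of a basis of $V$, so $\omega$ is a unit. We have $\sigma\omega=\det\rho_\infty(\sigma)\,\omega$. The relation $a_d\tau^dg_j=(y-a_0)g_j-\sum_{0<i<d}a_i\tau^ig_j$ gives
$$\tau\omega=(-1)^{d-1}a_d^{-1}(y-a_0)\,\omega .$$

For a unit $h$ write $yh'/h=\sum_{i\geq1}\lambda_i(h)y^i$, where $h'=dh/dy$. Each $\lambda_i$ is a homomorphism that vanishes on constants. With $w_i=\lambda_i(\omega)$, the two identities for $\omega$ give
$$w_i^q-w_i=-s^i,\qquad \sigma w_i-w_i=\lambda_i(\chi\rho_n(\sigma))\qquad(i<n).\tag{2}$$

The map $(\lambda_i)_{i\in I_n}:U_n\to\mathbb F_q^{I_n}$ is onto, because $\lambda_i(1+ay^i)=ia$ and $\lambda_j(1+ay^i)=0$ for $j<i$. The subgroup $U_n^p$ consists of the elements of $U_n$ that are polynomials in $y^p$, so it has index $q^{\#I_n}$. Hence this map identifies $U_n/U_n^p$ with $\mathbb F_q^{I_n}$.

Put $\mathrm{Tr}(x)=x+x^p+\dots+x^{q/p}$ and $\lambda_\gamma=\mathrm{Tr}\circ\sum\gamma_i\lambda_i$. These are all the homomorphisms $U_n\to\mathbb F_p$, each occurring once. By (2), the element $\xi=\mathrm{Tr}(\sum\gamma_iw_i)$ satisfies $\xi^p-\xi=-\sum\gamma_is^i$ and $\sigma\xi-\xi=\lambda_\gamma\chi\rho_n(\sigma)$.

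Finally, a subgroup of the $p$-group $U_n$ is proper exactly when some nonzero $\lambda_\gamma$ kills it. ∎

By (2), condition (II$_2$) says that $w^q-w+s$ is irreducible over $K$.

## 3. Group theory

Let $G=\mathrm{GL}_d(\mathbb F_q)$ act on $V=\mathbb F_q^d$, and by conjugation on $\mathfrak g=M_d(\mathbb F_q)$. Let $\mathfrak z\subseteq\mathfrak g$ be the scalars, $\mathfrak s\subseteq\mathfrak g$ the matrices of trace zero, and $E_{ij}$ the matrix units. Let $\Gamma_i$ be the kernel of $\mathrm{GL}_d(R_n)\to\mathrm{GL}_d(R_i)$. For $H\le\mathrm{GL}_d(R_n)$ and $1\le i<n$, define the additive group
$$W_i(H)=\{X\in\mathfrak g:\ h\equiv1+y^iX \bmod y^{i+1}\text{ for some }h\in H\}.$$
Lemmas 2 and 3 follow the filtration method of [PR] and [Zy]. We give proofs that include the small fields.

**Lemma 2.** *Let $d\ge2$ and let $W\subseteq\mathfrak g$ be a $G$-stable additive subgroup.*

1. *If $W$ contains a nilpotent matrix of rank one, then $W\supseteq\mathfrak s$.*
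2. *If $(d,q)\neq(2,2)$ and $W\not\subseteq\mathfrak z$, then $W\supseteq\mathfrak s$.*

*Proof.* (1) The nilpotent matrices of rank one form a single conjugacy class. They include all nonzero multiples of $E_{ij}$ and of $E_{ii}-E_{jj}+E_{ij}-E_{ji}$ for $i\neq j$, and these generate $\mathfrak s$.

(2) If $N^2=0$, then $W$ is stable under
$$\delta_N:X\mapsto(1+N)X(1-N)-X=NX-XN-NXN .$$
Take a non-scalar $X\in W$ and a column $v$ with $Xv\notin\mathbb F_qv$.

If $d\ge3$, choose rows $\varphi\ne0$ and $\varphi'$ with $\varphi v=\varphi Xv=\varphi'v=0$ and $\varphi'Xv=1$. Then $X'=\delta_{v\varphi}X=v\varphi X-Xv\varphi$ kills $v$, and $\delta_{v\varphi'}X'=-v\varphi$. Apply (1).

If $d=2$, conjugate so that $X_{21}\ne0$. The matrix $X'=\delta_{\lambda E_{12}}X$ is upper triangular, with corner entry $\lambda(X_{22}-X_{11})-\lambda^2X_{21}$. Since $q>2$, this entry is nonzero for some $\lambda$. For $h=\mathrm{diag}(\mu,1)$ with $\mu\neq0,1$, the matrix $hX'h^{-1}-X'$ is a nonzero multiple of $E_{12}$. Apply (1). ∎

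**Lemma 3.** *Let $d\ge2$.*

1. *If $H\le\mathrm{GL}_d(R_n)$ satisfies $\bar H=G$, $W_1(H)=\mathfrak g$ and $\det(H\cap\Gamma_1)=U_n$, then $H=\mathrm{GL}_d(R_n)$.*
2. *$[\Gamma_1,\Gamma_1]\supseteq\Gamma_2\cap\mathrm{SL}_d(R_n)$.*

*Proof.* Let $H'=[H,H]\subseteq\mathrm{SL}_d(R_n)$. The groups $W_i(H')$ are $G$-stable. The commutator of lifts to $H$ of $1+E_{12}$ and $1+yE_{22}$ shows that $E_{12}\in W_1(H')$. The commutator of lifts of $1+yE_{11}$ and $1+y^iE_{12}$ is congruent to $1+y^{i+1}E_{12}$ modulo $y^{i+2}$.

By induction and Lemma 2(1), $W_i(H')=\mathfrak s=W_i(\mathrm{SL}_d(R_n))$ for all $i$. Hence $H\supseteq\Gamma_1\cap\mathrm{SL}_d(R_n)$. The determinant hypothesis then gives $H\supseteq\Gamma_1$, which proves (1).

The second commutator calculation also gives $W_i([\Gamma_1,\Gamma_1])=\mathfrak s$ for $i\ge2$, which proves (2). ∎

**Proposition 4.** *Let $(d,q)\ne(2,2)$, and let $H\le\mathrm{GL}_d(R_n)$ satisfy $\bar H=G$ and $\chi(H)=U_n$. If $H\neq\mathrm{GL}_d(R_n)$, then $d\ge2$, $p\nmid d$ and $W_1(H)=\mathfrak z$.*

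*Proof.* The abelian $p$-group $U_n/\det(H\cap\Gamma_1)$ is a quotient of $G$, whose abelianization is $\mathbb F_q^\times$. Thus $\det(H\cap\Gamma_1)=U_n$. This settles $d=1$, and in general it shows that $\mathrm{tr}\,W_1(H)=\mathbb F_q$.

Let $d\geq2$. If $W_1(H)\not\subseteq\mathfrak z$, then $W_1(H)=\mathfrak g$ by Lemma 2, and $H$ is the whole group by Lemma 3. Otherwise, surjectivity of the trace forces $p\nmid d$ and $W_1(H)=\mathfrak z$. ∎

The next vanishing statement is of a classical kind (see [CPS]). We include a proof valid for every $q$.

**Lemma 5.** *If $d\ge2$ and $p\nmid d$, then $H^1(G,\mathfrak g/\mathfrak z)=0$.*

*Proof.* Since $\mathfrak g=\mathfrak z\oplus\mathfrak s$, it suffices to show that $H^1(G,\mathfrak g)=0$. A cocycle $\xi$ defines a homomorphism $r:G\to\mathrm{GL}_d(R_2)$ by $r(g)=(1+y\xi(g))g$. Conjugating $r$ by an element of $1+y\mathfrak g$ changes $\xi$ by a coboundary.

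Let $D\le G$ be the diagonal subgroup and put $t_{ij}=1+E_{ij}$ for $i\ne j$. We claim that, after such a conjugation,
$$r|_D\text{ is the inclusion},\qquad r(t_{ij})=1+\mu_{ij}E_{ij}\quad\text{with }\mu_{ij}\in U_2.\tag{3}$$
Granting this, a further diagonal conjugation makes every $\mu_{i,i+1}$ equal to $1$. Then $\xi$ vanishes on the upper triangular subgroup, which is generated by $D$ and the $t_{i,i+1}$. This subgroup has index prime to $p$, so the class of $\xi$ is zero.

*Proof of (3) for $q>2$.* As $p\nmid\#D$, we may assume that $r|_D$ is the inclusion. By symmetry it suffices to treat $t_{12}$. The matrix $r(1+\lambda E_{12})$ commutes with the elements of $D$ whose first two entries agree. It is therefore block diagonal, with blocks of sizes $2,1,\dots,1$.

For $\lambda\ne0$ it is the conjugate of $r(t_{12})$ by $\mathrm{diag}(\lambda,1,\dots,1)$. So its diagonal is independent of $\lambda\neq0$, and its first block has the form
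$$B(\lambda)=\begin{pmatrix}1+y\alpha&\lambda\mu\\ y\gamma/\lambda&1+y\delta\end{pmatrix},\qquad\mu\in U_2 .$$
If $p\ge5$, then $B(1)^2=B(2)$ gives $2\gamma=\gamma/2$. If $p\le3$, then $B(1)^p=1$ gives $0=(B(1)-1)^3=y\gamma E_{12}$. In both cases $\gamma=0$, so the matrices are triangular.

Now take $\lambda\neq0,-1$ in the relation $t_{12}(1+\lambda E_{12})=1+(1+\lambda)E_{12}$. It shows that each diagonal entry equals its own square, and hence equals $1$.

*Proof of (3) for $q=2$.* Here $D$ is trivial, $d\ge3$ is odd, and $G$ is perfect. We first show that for every transvection $t$, the matrix $r(t)-1$ is a column times a row.

All transvections are conjugate, so take $t$ in the upper left copy of $\mathrm{GL}_2(\mathbb F_2)$. Let $C$ be the subgroup of order $3$ in this copy. Averaging over $C$ gives $R_2^d=P\oplus P'$, where $P'$ is the module of $C$-invariants. The summands are free of ranks $2$ and $d-2$, and are stable under $\mathrm{GL}_2(\mathbb F_2)\times\mathrm{GL}_{d-2}(\mathbb F_2)$.

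On $P$ the involution $r(t)$ is nontrivial modulo $y$, so it swaps the two vectors of a suitable basis. On $P'$ it is trivial modulo $y$ and commutes with $\mathrm{GL}_{d-2}(\mathbb F_2)$, so it is a scalar $1+y\kappa$. As $G$ is perfect, $1=\det r(t)=1+(d-2)\kappa y$. Thus $\kappa=0$, and $r(t)-1$ has the asserted form.

Write $r(t_{ij})=1+v_{ij}\varphi_{ij}$. The column $v_{ij}$ lifts the $i$-th standard vector and the row $\varphi_{ij}$ lifts the $j$-th coordinate form. Let $i,j,k$ be distinct. Since $t_{ij}$ and $t_{ik}$ commute,
$$(\varphi_{ij}v_{ik})\,v_{ij}\varphi_{ik}=(\varphi_{ik}v_{ij})\,v_{ik}\varphi_{ij}.$$
The two rows are part of a basis, so both scalars vanish. Therefore $r(t_{ij}t_{ik})-1=v_{ij}\varphi_{ij}+v_{ik}\varphi_{ik}$, with image $R_2v_{ij}+R_2v_{ik}$. This image is free of rank one, because $t_{ij}t_{ik}$ is a transvection.

After rescaling we may thus assume that $v_{ij}=v_i$ is independent of $j$, and then $\varphi_{ij}v_i=0$. In the same way, commutation of $t_{ij}$ with $t_{kj}$ gives $\varphi_{ij}v_k=0$. So (3) holds in the basis $(v_i)$. ∎

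**Lemma 6.** *Let $\mathcal H$ be a proper subgroup of $\mathrm{AGL}_d(R_n)$ that maps onto $\mathrm{GL}_d(R_n)$. There is a homomorphism $\psi:\Gamma_1\to V$ such that $\bar v=\psi(h)$ whenever $(v,h)\in\mathcal H$ and $h\in\Gamma_1$. If $d\ge2$, then $\psi(\Gamma_2)=0$. If $(d,q)\neq(1,2),(2,2)$, then $\psi=0$.*

*Proof.* The group $N=\mathcal H\cap R_n^d$ is stable under $\mathrm{GL}_d(R_n)$, so $\bar N$ is $0$ or $V$. It is stable under $1+y$, hence under $y$. Thus $\bar N=V$ would give $N=R_n^d$, which is excluded.

So $\bar N=0$, and $\psi$ is a well-defined homomorphism. It satisfies $\psi(ghg^{-1})=\bar g\,\psi(h)$ for all $g\in\mathrm{GL}_d(R_n)$. If $q>2$, taking $g$ scalar shows that $\psi=0$.

Let $d\geq2$. For $h\in\Gamma_2$, Lemma 3(2) gives $\psi(ghg^{-1}h^{-1})=0$ for all $g$, so $\psi(h)\in V^G=0$. Hence $\psi$ induces a $G$-map $\mathfrak g\to V$. If $d\ge3$, its kernel is too large to lie in $\mathfrak z$, so it contains $\mathfrak s$ by Lemma 2. Since $G$ acts trivially on $\mathfrak g/\mathfrak s$, we get $\psi=0$. ∎

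## 4. Equation (1) and the proof of Theorem A

**Lemma 7.** *The solutions of* (1) *over $K^s$ are in bijection with $\mathfrak g/\mathfrak z$. If $\rho_2(\sigma)=(1+yY)g$ with $Y\in\mathfrak g$ and $g\in G$, then $\sigma$ acts on them by $X\mapsto Y+gXg^{-1}$.*

*Proof.* Consider the $\mathbb F_q$-linear sections of $L:V_2\to V$. In our bases they are the maps
$$Q_X:v\mapsto(1+yX)v,\qquad X\in\mathfrak g,$$
and $\sigma Q_X\sigma^{-1}=Q_{Y+gXg^{-1}}$. As maps from $V$ to $K^s$, they satisfy $Q_X=Q_0+X$, where $X$ is viewed in $\mathrm{End}(V)$.

Since Moore determinants are nonzero, every linear map $V\to K^s$ is given by a unique $Q=\sum_{i=0}^{d-1}z_i\tau^i\in K^s\{\tau\}$. The Galois action on such maps is the action on coefficients. The map $Q$ is a section exactly when $LQ-1$ vanishes on $V$, that is, when $LQ\equiv1\pmod{K^s\{\tau\}L}$.

Put $c=z_0^q-z_0$. Then
$$Lz_0-z_0L=\sum_{i=1}^d a_i(z_0^{q^i}-z_0)\tau^i=\sum_{i=1}^d a_i(c+c^q+\dots+c^{q^{i-1}})\tau^i .$$
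Hence $Q$ is a section if and only if $(c,z_1,\dots,z_{d-1})$ solves (1). Every solution arises in this way. Two sections give the same solution exactly when they differ by an element of $\mathbb F_q=\mathfrak z$. ∎

**Proposition 8.** *Let $(d,q)\neq(2,2)$. Then $\rho_n$ is onto if and only if $\rho_1$ is onto,* (II$_n$) *holds, and, in case $d\ge2$ and $p\nmid d$,* (III) *holds.*

*Proof.* Suppose $\rho_n$ is onto. Then $\rho_1$ is onto, and Lemma 1 gives (II$_n$). By Lemma 7, Galois acts transitively on the $q^{d^2-1}$ solutions of (1), so (III) holds if $d\ge2$.

Conversely, assume the conditions and suppose that the image $H$ of $\rho_n$ is proper. By Lemma 1 and Proposition 4, we have $d\ge2$, $p\nmid d$ and $W_1(H)=\mathfrak z$. In the notation of Lemma 7, $Y\bmod\mathfrak z$ therefore depends only on $g$, and it defines a cocycle $G\to\mathfrak g/\mathfrak z$.

By Lemma 5 there is an $X$ with $Y\equiv X-gXg^{-1}\pmod{\mathfrak z}$ for every $\sigma$. The corresponding solution of (1) is Galois-invariant, contradicting (III). ∎

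**Proof of Theorem A.** Necessity follows from Proposition 8. Conversely, under the stated conditions $\rho_n$ is onto by Proposition 8. If $\mathcal G_n$ were not maximal, Lemma 6 would show that $\mathcal G_1$ contains no nonzero translation. This contradicts (I). ∎

## 5. Proofs of Theorems B and C

For $d=2$ put $A=a_1/a_2$, $B=a_0/a_2$ and $z=z_1$. After division by $a_2$, congruence (1) says that
$$-sB+(Bz+Ac)\tau+(Az^q+c+c^q)\tau^2+z^{q^2}\tau^3$$
is a left multiple of $B+A\tau+\tau^2$. The outer coefficients force the multiplier to be $-s+z^{q^2}\tau$. So (1) is equivalent to
$$B^qz^{q^2}-Bz=A(c+s),\qquad A^qz^{q^2}-Az^q=c^q+c+s.\tag{4}$$

**Proof of Theorem C.** A solution of (4) has $z\neq0$. Indeed, $z=0$ would give $c=-s$ and then $c^q=0$. Put $w=Az^q$ and $h=Bz^{q+1}$. After multiplying the first equation by $z^q$, the system becomes
$$h^q-h=(c+s)w,\qquad w^q-w=c^q+c+s.\tag{5}$$

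Change variables to $m=c-w$ and $u=m^2-4h$. The second equation of (5) reads $2w=-(m^q+m+s)$. Given this, $2(c+s)=m+s-m^q$, and so
$$4(c+s)w=m^{2q}-(m+s)^2 .$$
Also $4(h^q-h)=m^{2q}-m^2-(u^q-u)$. The first equation of (5) therefore reads
$$u^q-u=2ms+s^2,$$
which is the formula for $m$ in the theorem. Thus the solutions $(c,w,h)$ of (5) are parametrized by $u$.

For a solution coming from (4) we have $h\neq0$ and
$$\frac{a_1^{q+1}}{a_2}=a_0^q\frac{A^{q+1}}{B^q}=a_0^q\frac{w^{q+1}}{h^q}=J(u).$$

Conversely, suppose $a_1^{q+1}/a_2=J(u)$ with $m^2\neq u$. Let $(c,w,h)$ be the associated solution of (5). Then $h\ne0$ and $w^{q+1}/h^q=A^{q+1}/B^q\neq0$. The element $z=Ah/(Bw)$ satisfies $Az^q=w$ and $Bz^{q+1}=h$. So $(c,z)$ solves (4). ∎

**Proof of Theorem B.** Let $\varepsilon$ be the Artin–Schreier character of $\Delta$. By Lemma 1, condition 1 says that $(\varepsilon,\chi\rho_n)$ maps onto $\mathbb F_2\times U_n$.

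Let $d=1$. The substitution $x=a_0X/a_1$ turns $f=0$ into $X^2+X=\Delta$. So $\varepsilon$ is the translation part modulo $y$, while $\chi\rho_n=\rho_n$. Condition 1 is clearly necessary, and it is sufficient by Lemma 6.

Let $d=2$, so that $G=S_3$. Let $x_1,x_2,x_3$ be the roots of $x^3+Ax+B$. Put $r=x_1^2x_2+x_2^2x_3+x_3^2x_1$, and let $r'$ be its image under a transposition. Then $r+r'=B$ and $rr'=A^3+B^2$, so $(r/B)^2+r/B=\Delta$. Thus $\varepsilon$ is the sign of $\rho_1$, and conditions 1 and 2 are necessary.

Assume conditions 1 and 2 from now on, and let $H$ be the image of $\rho_n$. Then $\bar H=G$. The kernel of the sign character on $H$ maps onto the $2$-group $U_n$, and it contains $H\cap\Gamma_1$ with index $3$. Hence $\det(H\cap\Gamma_1)=U_n$.

Consider the $G$-module
$$M=\{(\sigma\alpha_1-\alpha_1,\,Y):\ \sigma\in\mathrm{Gal}(K^s/K(V)),\ \rho_2(\sigma)=1+yY\}\subseteq V\oplus\mathfrak g .$$
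If $\mathcal G_n$ is maximal, then $M=V\oplus\mathfrak g$. Conversely, suppose $M=V\oplus\mathfrak g$. Then $H=\mathrm{GL}_2(R_n)$ by Lemma 3. If $\mathcal G_n$ were proper, Lemma 6 would make the first coordinate on $M$ a function of the second, which is absurd. It remains to prove that $M=V\oplus\mathfrak g$ is equivalent to condition 3.

*Step 1: a root of $L(x)=e$.* For $Q=z_0+z\tau$ put $\Pi(Q)=Bz^2+Az$. This is additive in $Q$. Suppose $Q$ is a section as in Lemma 7, and put $\eta=c+Az^2$. Equations (4) give $\eta^2+\eta=s$ and $\Pi^2=Bz+A\eta^2$. Therefore
$$\Pi^4+A\Pi^2+B\Pi=A^2(\eta^4+\eta^2)=A^2s^2,$$
that is, $L(\Pi(Q))=e$.

Since $Q_X=Q_0+X$, the map $\Pi$ restricts to a $G$-map $\pi:\mathfrak g=\mathrm{End}(V)\to V$. The element $\beta=\Pi(Q_0)$ satisfies $L(\beta)=e$, and $\sigma\beta-\beta=\pi(Y)$ whenever $\rho_2(\sigma)=1+yY$.

*Step 2: the kernel of $\pi$.* For $z_0+z\tau\in\ker\pi$ there are at most two possible values of $z$. For each there are at most four values of $z_0$, since $z_0$ is determined by the image of one nonzero vector. As $\#\mathfrak g=16$, the map $\pi$ is nonzero, and hence onto the simple module $V$.

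Let $C\le G$ have order $3$. We have $V^C=0$ and $\mathfrak g^C\cong\mathbb F_4$, so $\ker\pi=\mathfrak g^C$.

The module $M$ contains an element with $\mathrm{tr}\,Y=1$. Its sum over $C$ is $(0,Y')$, with $Y'\in\mathfrak g^C$ of trace $1$. The two conjugates of $Y'$ span $\mathfrak g^C$. Thus $M\supseteq0\oplus\ker\pi$.

*Step 3: conclusion.* By Step 2, $M$ is proper exactly when its image in $V\oplus V$ under $\mathrm{id}\oplus\pi$ is proper. Since $V$ is simple with $\mathrm{End}_G(V)=\mathbb F_2$, this means that the image is killed by one of the two projections or by their sum. Equivalently, one of $\alpha_1$, $\beta$, $\alpha_1+\beta$ lies in $K(V)$. These elements are mapped by $L$ to $b$, $e$, $b+e$.

Finally, let $\xi\in K^s$ satisfy $L(\xi)\in K$. If $L(\xi)\in L(K)$, then $\xi\in K(V)$. Conversely, if $\xi\in K(V)$, then $G$ acts on the four points of $\xi+V$. The normal subgroup $C$ fixes exactly one of them. That point lies in $K$, so $L(\xi)\in L(K)$. ∎

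## 6. Function fields

We use Hilbert's irreducibility theorem for global function fields [FJ], together with the following classical fact of Moore and Dickson.

**(★)** *If $k\supseteq\mathbb F_q$, $a_0\in k^\times$, and $a_1,\dots,a_d,b$ are indeterminates, then* (I) *holds over $k(a_1,\dots,a_d,b)$.*

Indeed, $f/a_d$ is then the generic monic affine polynomial. It can be written as $\prod_v(x-\alpha-v)$, where $v$ runs over the $\mathbb F_q$-span of $d$ indeterminates and $\alpha$ is a further indeterminate. The group $\mathrm{AGL}_d(\mathbb F_q)$ acts faithfully on the field of these indeterminates and fixes the coefficients.

The next lemma is an elementary form of the inertia computations in [Zy] and [Ra2].

**Lemma 9.** *Let $d\geq2$. Suppose $K$ has a normalized discrete valuation $\nu$ with all $\nu(a_i)\ge0$, $\nu(a_0)=\nu(a_{d-1})=0$ and $\nu(a_d)=1$. Then inertia at $\nu$ acts on $V$ as the full pointwise stabilizer of a hyperplane, and* (III) *holds.*

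*Proof.* We may replace $K$ by the fraction field of a strict henselization. By Hensel's lemma and the Newton polygon, the integral roots of $L$ lie in $K$ and form a hyperplane of $V$. The other $\ell=q^d-q^{d-1}$ roots have valuation $-1/\ell$, so they are conjugate. This proves the first claim and shows that $[K(V):K]=\ell$.

Suppose (1) has a solution in $K$. By Lemma 7, $\mathrm{Gal}(K(V_2)/K(V))$ consists of scalars $1+y\lambda$. The $q^{2(d-1)}$ integral roots of $L^2$ lie in $K$, and some of them lie outside $V$. This forces $\lambda=0$, so $K(V_2)=K(V)$.

However, for a non-integral $v\in V$, the Newton polygon of $L(x)-v$ gives a root of valuation $-1/(\ell q^{d-1})$. This root lies in $V_2$ and has degree greater than $\ell$, a contradiction. ∎

**Example.** *For every $q$ and every $d\ge2$, the polynomial*
$$f=(t-1)x^{q^d}+t\,(x^{q^{d-1}}+x+1)$$
*has maximal $\mathcal G_\infty$ over $K=\mathbb F_q(t)$.*

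Both $f$ and $L(x)/x$ are Eisenstein at $t$. So the image of $\rho_1$ is transitive on nonzero vectors. By Burnside's counting lemma it is also transitive on nonzero linear forms. By Lemma 9 at $t-1$, it contains the pointwise stabilizer of every hyperplane, so it equals $G$.

At $t$, the field $K(V)$ is tamely ramified and $K(\alpha_1)$ is wildly ramified. Hence $\mathcal G_1$ contains a nonzero translation, and (I) follows. Condition (II$_\infty$) holds because each sum has a pole of order prime to $p$. Lemma 9 gives (III). So Theorem A applies unless $(d,q)=(2,2)$.

In that case $e=\Delta=1/(t+1)$. Conditions 1 and 2 of Theorem B hold for the same reasons as above. Condition 3 holds because $f$ is irreducible and no element of $L(K)$ has a simple pole at $t+1$.

**Proof of Theorem D.** By Theorem A, it suffices to show that (II$_N$) implies (II$_\infty$). Suppose $\xi^p-\xi=\sum_{i\le m}\gamma_is^i$ with $\xi\in K$, all indices prime to $p$, and $\gamma_m\neq0$. The element $s$ is transcendental over $k$. So $\bar k(s,\xi)\subseteq K\bar k$ has genus $(p-1)(m-1)/2$ by [Sti, Proposition 3.7.8]. Hence $m\le1+2g/(p-1)$, so $m<N$ and (II$_N$) fails.

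For sharpness, take $K=\mathbb F_q(s,\xi)$ with $\xi^p-\xi=s^m$, and put $a_0=1/s$. Here $N=m+1$, and (II$_{m+1}$) fails.

Let $K'=K(a_1,\dots,a_d,b)$ with indeterminate coefficients. The kernel of $\mathbb F_q(s)/\wp(\mathbb F_q(s))\to K'/\wp(K')$ is spanned by $s^m$, so (II$_m$) holds over $K'$. By (★), Lemma 9 and Theorem A, the group $\mathcal G_m$ is maximal over $K'$. Hilbert irreducibility gives a specialization over $K$ for which $\mathcal G_{N-1}$ is maximal. Its group $\mathcal G_N$ is not maximal. ∎

No such bound exists for $(d,q)=(1,2)$. For odd $m\ge3$, Theorem B shows that $x^2+tx+t^{2-m}$ over $\mathbb F_2(t)$ has $\mathcal G_m$ maximal and $\mathcal G_{m+1}$ not maximal.

**Proof of Corollary E.** (1) The completion of $\mathbb F_q[T]$ at $\mathfrak p$ is isomorphic to $\mathbb F_{\mathfrak p}[[y]]$. By the Weil pairing [vdH], the determinant of the $\mathfrak p$-adic representation is the character of the rank one module $T+(-1)^{d-1}a_d\tau$. This differs from the Carlitz character by a character with values in $\mathbb F_q^\times$. The Carlitz character is surjective [Ha, Theorem 2.3]. So $\chi$ maps the image onto $U_n$ at every level, and Proposition 4 applies with $\mathbb F_{\mathfrak p}$ in place of $\mathbb F_q$.

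(2) Condition (II$_\infty$) holds for $a_0=T$, so the first assertion follows from Proposition 8 and Theorem C.

For the second, let $F'=F(a_1,a_2)$ with $a_1,a_2$ indeterminates. By (★), Lemma 9 and Proposition 8, $\rho_2$ is onto over $F'$. Let $(c,z)$ be the solution of (4) corresponding to $X=0$ in Lemma 7. Its stabilizer contains $G$, so $\rho_1$ is still onto over $F'(c,z)$.

In the notation of the proof of Theorem C, we have $c,w,h\in F(u)$, $A=w/z^q$ and $B=h/z^{q+1}$. Hence $F'(c,z)=F(u,z)$, and $u,z$ are algebraically independent over $F$. By Hilbert irreducibility, $\rho_1$ remains onto for a Zariski dense set of $(u,z)\in F^2$. Since $J$ is nonconstant, these points give infinitely many values of $j$. ∎

**Proposition 10.** *If $d\ge2$ and $p\nmid d$, then some affine polynomial of rank $d$ over $\mathbb F_q(t)$ satisfies* (I) *and* (II$_\infty$) *but not* (III).

*Proof.* By (★) and Hilbert irreducibility, there is an $f_0=L_0+b_0$ over $\mathbb F_q(t)$ that satisfies (I) and has linear coefficient $1$. For $s\ne0$, the polynomial $f_0/s$ has the same roots and has $a_0=1/s$. Multiplying its equation (1) on the left by $s$ gives equation (1) for $L_0$, with right-hand side $s$ in place of $1$.

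This system is additive in $(s,c,z_1,\dots,z_{d-1})$. It therefore defines an algebraic subgroup of $\mathbb G_a^{d+1}$ over the perfect closure $k$ of $\mathbb F_q(t)$. By Lemma 7, its fibres over $s\neq0$ are finite and nonempty, so it has dimension one.

Its reduced identity component is a smooth connected one-dimensional unipotent group over a perfect field, and so is isomorphic to $\mathbb G_a$. We obtain a solution $(S,C,Z_1,\dots,Z_{d-1})$ in $k[\theta]$, where $\theta$ is an indeterminate. Its entries generate $k(\theta)$, and $S$ is nonconstant.

Over $k(S)$, the polynomial $f_0/S$ satisfies (I) and (II$_2$). By Proposition 4, the image of $\rho_2$ contains $1+y\mathfrak z$. By Lemma 7 these scalars fix every solution of (1), so they remain in the image over $k(\theta)$. As $p\nmid d$, the map $\chi\rho_2$ is onto over $k(\theta)$. In other words, $w^q-w+S(\theta)$ is irreducible over $k(\theta)$.

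Choose $r$ such that $K=\mathbb F_q(t^{1/p^r})$ contains all coefficients of the solution. This field is isomorphic to $\mathbb F_q(t)$ over $\mathbb F_q$. By Hilbert irreducibility there is $\theta_0\in K$ with $S(\theta_0)\notin\mathbb F_q$ and $w^q-w+S(\theta_0)$ irreducible over $K$.

Then $f_0/S(\theta_0)$ satisfies (I) and (II$_2$) over $K$. It satisfies (II$_\infty$) by the proof of Theorem D. By construction, (1) has a solution in $K$. ∎

For $d=2$, Corollary E shows that one can even take $a_0=t$ for the linear part. I do not know whether this is possible for $d\geq3$ prime to $p$.

## References

* [AT] G. Anderson, D. Thakur, *Tensor powers of the Carlitz module and zeta values*, Ann. of Math. 132 (1990).
* [Br] F. Breuer, *Explicit Drinfeld moduli schemes and Abhyankar's generalized iteration conjecture*, arXiv:1503.06420.
* [CPS] E. Cline, B. Parshall, L. Scott, *Cohomology of finite groups of Lie type, I*, Publ. Math. IHÉS 45 (1975).
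* [El] N. Elkies, *Elliptic curves with 3-adic Galois representation surjective mod 3 but not mod 9*, arXiv:math/0612734.
* [FJ] M. Fried, M. Jarden, *Field Arithmetic*, 3rd ed., Springer, 2008.
* [FL] A. Ferraguti, G. M. Lido, *On the dynamical Galois group of certain affine polynomials in positive characteristic*, arXiv:2602.12213.
* [Ha] D. Hayes, *Explicit class field theory for rational function fields*, Trans. Amer. Math. Soc. 189 (1974).
* [KS] N. Kumar, D. Shit, *On the surjectivity of $(T)$-adic Galois representations of Drinfeld $A$-modules of rank 2 and 3: density results*, arXiv:2604.15915.
* [Pi] R. Pink, *Kummer theory for Drinfeld modules*, Algebra Number Theory 10 (2016).
* [PR] R. Pink, E. Rütsche, *Adelic openness for Drinfeld modules in generic characteristic*, J. Number Theory 129 (2009).
* [Ra1] A. Ray, *The $T$-adic Galois representation is surjective for a positive density of Drinfeld modules*, arXiv:2312.16796.
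* [Ra2] A. Ray, *Adelic Galois representations are maximal for almost all Drinfeld modules*, arXiv:2611.01464.
* [St] M. Stoll, *Galois groups over $\mathbb Q$ of some iterated polynomials*, Arch. Math. 59 (1992).
* [Sti] H. Stichtenoth, *Algebraic Function Fields and Codes*, 2nd ed., Springer, 2009.
* [vdH] G.-J. van der Heiden, *Weil pairing for Drinfeld modules*, Monatsh. Math. 143 (2004).
* [Zy] D. Zywina, *Drinfeld modules with maximal Galois action*, arXiv:2502.01030.
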